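\documentclass[12pt]{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[a4paper,margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{condition}{Condition}
\newenvironment{customcon}[1]{\renewcommand\thecondition{#1}\condition}{\endcondition}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\Sph}{\mathbb S}
\newcommand{\md}{\mathbf d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title{Factor-level inference in Fr\'echet regression with polyspherical predictors:\\ Minimax detection rates and the geometry of the response space}
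\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how small the effect of a predictor factor can be and still be detected in nonparametric Fr\'echet regression. The usual estimation rate is common to all the response spaces considered here, but the detection rate is not. Let $s$ be the smoothness, $d$ the total predictor dimension and $b$ the dimension of the factors adjusted for. For responses in a simply connected compact symmetric space or a Hadamard manifold, the smallest detectable gap in prediction risk is of order $n^{-4s/(4s+d)}$. On every compact manifold that is not simply connected, including the circle and the rotation group, it is the larger of this rate and $n^{-2s/(2s+b)}$. In tree spaces and other singular spaces it is $n^{-2s/(2s+d)}$, so testing is as hard as estimating the regression function. The first rate is exact and the other two are sharp up to a logarithmic factor. For singular spaces we also find, up to this factor, the signal strength needed for exact selection among a growing number of factors.
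\end{abstract}

\section{Introduction}\label{sec:intro}

Directions, rotations, shapes, covariance matrices and phylogenetic trees often appear as responses in regression on locations, headings and periodic times. Fr\'echet regression \citep{PetersenMuller2019} treats such responses by minimizing the conditional expected squared distance. Convergence rates for local estimators were obtained by \citet{ChenMuller2022} and \citet{Schotz2022,Schotz2026}, and by \citet{Im2026} for predictors on a product of spheres. Under quadratic curvature of the objective and suitable smoothness and dimension conditions, the rates of \citet{Stone1982} carry over, whatever the geometry of the response space.

Deciding whether a predictor matters is less well understood. \citet{Im2026} measured the effect of a sphere factor by the increase in prediction risk when it is omitted, in the spirit of \citet{LeiEtAl2018}. That paper selects factors with fixed effects by using a threshold larger than $(\log n/n)^{2/(d+4)}$, and it leaves factor-level inference and growing numbers of factors open. For real responses, significance tests go back at least to \citet{FanLi1996}. \citet{LundborgEtAl2024} showed under smoothness conditions that the smallest detectable risk gap has the order $n^{-4s/(4s+d)}$ familiar from signal detection \citep{IngsterSuslina2003}. For metric-space responses, \citet{SongEtAl2026} tested partial effects in the global Fr\'echet model, with power against gaps much larger than $n^{-1/2}$. \citet{CaiGuoHu2026} developed multiplier-assisted tests of conditional hypotheses, and \citet{MiyazakiIm2026} studied pointwise and simultaneous inference on manifolds. To our knowledge, the smallest detectable gap in the nonparametric model has not been determined for any curved or singular response space.

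We determine it for three broad families of spaces and find three different answers. Let the tested factors have dimension $a$, let the remaining factors have dimension $b$, and put $d=a+b$. The last two rates below are sharp up to a factor $\log^4n$.
\begin{center}\small
\begin{tabular}{lll}
\toprule
Response space & Examples & Smallest detectable gap\\
\midrule
Simply connected compact symmetric & spheres, planar shapes, & $n^{-4s/(4s+d)}$\\
space, or Hadamard manifold & covariance matrices & \\[3pt]
Compact manifold, not simply connected & circle, tori, rotations & $n^{-4s/(4s+d)}\vee n^{-2s/(2s+b)}$\\[3pt]
Hadamard space with a singular point & trees, open books & $n^{-2s/(2s+d)}$\\
\bottomrule
\end{tabular}
\end{center}
When $b>a$, a compact symmetric space therefore admits the Euclidean rate if and only if it is simply connected. For example, $\Sph^3$ and $\mathrm{SO}(3)$ are locally isometric but have different minimax exponents. In singular spaces, a comparison of held-out prediction risks is optimal up to logarithms, and no bias correction can improve its exponent.

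The slower rates arise because a cut locus of codimension one, or a singular point, can turn the null hypothesis into a family of inequalities. Such hypotheses are almost as hard to test as the underlying function is to estimate. This was shown for positivity tests by \citet{JuditskyNemirovski2002}, using the moment matching method of \citet{LepskiEtAl1999}, which we also use. The contribution of the cut locus to the Hessian of the Fr\'echet function is known from \citet{HotzHuckemann2015} and \citet{HotzLeWood2024}. Stickiness of means at singular points is known from \citet{HotzEtAl2013}, and its effect on asymptotic tests was discussed by \citet{LammersEtAl2024}. What is new here is that these features change the minimax exponent, and by how much. Unlike the lower bounds of \citet{HundrieserEtAl2024}, ours do not rely on nearly nonunique means.

Section~\ref{sec:setting} describes the testing problem and three statistics. Section~\ref{sec:theory} states the results, and Section~\ref{sec:discussion} discusses their limits. The proofs are collected in the Supplement.

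\section{Problem setting and test statistics}\label{sec:setting}

\subsection{Problem setting}

Let $Y$ take values in a compact metric space $(\M,d_\M)$, and let $X=(X_1,\ldots,X_p)$ take values in $\Sph^{\md}=\prod_{\ell=1}^p\Sph^{d_\ell}$. For $B\subseteq[p]:=\{1,\ldots,p\}$, let $X_B\in\Sph^{\md_B}$ collect the factors in $B$, with total dimension $|\md_B|$. Define
\begin{align*}
M_B(x_B,y):=\E[d_\M^2(Y,y)\mid X_B=x_B],\quad m_B(x_B)\in\argmin_{y\in\M}M_B(x_B,y),
\end{align*}
and $R(B):=\E[d_\M^2(Y,m_B(X_B))]$. We drop the subscript when $B=[p]$. Normalized surface measure on any product of spheres is denoted by $\omega$.

Fix a nonempty proper subset $A\subset[p]$. Write $X=(U,Z)$, where $Z=X_A$ has dimension $b$ and the tested factors $U$ have dimension $a$, and put $d=a+b$. The risk gap is
\begin{align*}
\Delta:=R(A)-R([p]).
\end{align*}
For $A=[p]\setminus\{\ell\}$, it is the leave-one-factor-out gap $\Delta_\ell$ of \citet{Im2026}. We observe $n$ independent copies $(X^{(i)},Y^{(i)})$ of $(X,Y)$ and test $\Delta=0$. Fix $\alpha\in(0,1/2)$. The detection boundary of a class $\cP$ of joint laws is
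\begin{align*}
\Delta_n^*(\cP):=\inf\Big\{\delta>0:\ \text{some test $\phi$ has }\sup_{P\in\cP:\,\Delta=0}\E_P\phi\le\alpha\text{ and }\sup_{P\in\cP:\,\Delta\ge\delta}\E_P(1-\phi)\le\alpha\Big\}.
\end{align*}

\subsection{Pilot estimators and the risk statistic}

Fix a smoothness level $s>0$. For $j=|\md_B|$, let $\kappa$ be a bounded radial function on $\R^j$, supported in the unit ball, with integral one and vanishing moments of orders $1,\ldots,\lceil s\rceil-1$. Let $\mathcal J_x$ be the density of $\omega$ in normal coordinates at $x\in\Sph^{\md_B}$. For $t\le1$, set $K_t(x,\exp_xv):=t^{-j}\kappa(v/t)/\mathcal J_x(v)$ when $|v|\le t$, and $K_t:=0$ elsewhere. For $B=\varnothing$, set $K_t:=1$.

Take disjoint subsamples $I_1,\ldots,I_4$ of size $N=\lfloor n/4\rfloor$. With $h_B:=n^{-1/(2s+|\md_B|)}$, the pilot estimators are measurable selections
\begin{align*}
\widehat m_B(x_B)\in\argmin_{y\in\M}\sum_{i\in I_1}K_{h_B}(x_B,X_B^{(i)})\,d_\M^2(Y^{(i)},y).
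\end{align*}
The first statistic compares their held-out risks:
\begin{align*}
\widehat R(B):=\frac1N\sum_{i\in I_2}d_\M^2\big(Y^{(i)},\widehat m_B(X_B^{(i)})\big),\quad T_1:=\widehat R(A)-\widehat R([p]).
\end{align*}

\subsection{Score statistics on manifolds}

We call $\M$ a \emph{manifold response space} if it is a compact connected Riemannian manifold without boundary, or a compact convex subset, with nonempty interior, of a Hadamard manifold. In the second case $M(x,\cdot)$ is regarded as a function on the ambient manifold. Embed the manifold isometrically in some $\R^D$, and let $\Pi_y$ be the orthogonal projection onto the tangent space $T_y$. Let $\psi(w,y)\in T_y$ be a measurable choice of a shortest vector with $\exp_y\psi(w,y)=w$.

Put $h:=n^{-2/(4s+d)}$. Given bounded functions $\Psi_x:\M\to\R^D$ that depend only on $I_1$ and $I_2$, define elements of $L^2(\omega;\R^D)$ by
\begin{align}\label{eq:score}
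\widehat\Psi_r(x):=\frac1N\sum_{i\in I_r}K_h(x,X^{(i)})\Psi_x(Y^{(i)}),\quad r=3,4.
\end{align}
The second statistic checks whether the reduced fit solves the score equation of the full model. With $x=(u,z)$, $\Psi_x(w):=\psi(w,\widehat m_A(z))$ and the constant $L$ of Section~\ref{sec:conditions}, it is
\begin{align*}
T_2:=\langle\widehat\Psi_3,\widehat\Psi_4\rangle+\omega\big\{x:d_\M(\widehat m(x),\widehat m_A(z))>1/(2L)\big\}.
\end{align*}
The last term guards against distant critical points of the objective.

The third statistic uses a Newton step. Put $\epsilon:=n^{-s/(2s+d)}$ and $y=\widehat m(x)$, and let $(e_j)$ be a measurable orthonormal basis of $T_y$. Define a linear map on $T_y$ by
\begin{align*}
\widehat\Lambda(x)e_j:=-\frac1{N\epsilon}\sum_{i\in I_2}K_{h_{[p]}}(x,X^{(i)})\,\Pi_y\big[\psi(Y^{(i)},\exp_y(\epsilon e_j))-\psi(Y^{(i)},y)\big].
\end{align*}
Let $\widehat\Gamma(x):=\widehat\Lambda(x)^{-1}$ if all singular values of $\widehat\Lambda(x)$ are at least $1/(4L^2)$, and $\widehat\Gamma(x):=0$ otherwise. With $\Psi_x(w):=\widehat\Gamma(x)\psi(w,\widehat m(x))$ and $(Q\varphi)(u,z):=\varphi(u,z)-\int\varphi(u',z)\dd\omega(u')$, set
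\begin{align*}
T_3:=\big\langle Q(\widehat m+\widehat\Psi_3),\,Q(\widehat m+\widehat\Psi_4)\big\rangle.
\end{align*}

\section{Asymptotic theory}\label{sec:theory}

\subsection{Common regularity conditions}\label{sec:conditions}

For a function $\varphi$ on a polysphere, let $\|\varphi\|_s$ be the H\"older norm of its factorwise homogeneous extension on $\prod_\ell\{1/2\le|x_\ell|\le2\}$. This norm bounds the derivatives up to order $\lceil s\rceil-1$ and the $(s-\lceil s\rceil+1)$-H\"older constants of the highest ones. Fix $L\ge1$.

\begin{customcon}{D1}\label{con:D1}
$X$ has a density $f$ with respect to $\omega$, with $f\ge1/L$ and $\|f\|_s\le L$.
\end{customcon}

\begin{customcon}{D2}\label{con:D2}
For some probability measure $\mu$ on $\M$, the law of $Y$ given $X=x$ has a jointly measurable $\mu$-density $g_w(x)$, $w\in\M$, with $\int\|g_w\|_s\,\mu(\mathrm dw)\le L$.
\end{customcon}

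\begin{customcon}{D3}\label{con:D3}
Condition~\ref{con:D2} holds with $\mu$ the normalized Riemannian volume, and $\sup_w\|g_w\|_s\le L$.
\end{customcon}

For $s=2$, Conditions~\ref{con:D1}--\ref{con:D2} are uniform versions of the conditions with the same labels in \citet{Im2026}. As there, no smoothness in the response argument is required.

\begin{customcon}{M1}\label{con:M1}
There is $N_0<\infty$ such that every ball in $\M$ is covered by $N_0$ balls of half its radius.
\end{customcon}

\begin{customcon}{M2}\label{con:M2}
For $B\in\{A,[p]\}$ and all $x_B$ and $y$,
\begin{align*}
\cE_B(x_B,y):=M_B(x_B,y)-M_B(x_B,m_B(x_B))\ge L^{-1}d_\M^2(y,m_B(x_B)).
\end{align*}
\end{customcon}

\begin{customcon}{M3}\label{con:M3}
For every $x$, the function $t\mapsto M(x,\gamma(t))-t^2/(2L)$ is convex along every unit-speed geodesic $\gamma$ in the open ball of radius $1/L$ about $m(x)$.
\end{customcon}

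Condition~\ref{con:M1} is a global form of the usual local entropy condition. It holds for manifold response spaces and finite polyhedral complexes. Condition~\ref{con:M2} is quadratic curvature together with uniform separation. It is automatic in Hadamard spaces \citep[Proposition~4.4]{Sturm2003}, and Condition~\ref{con:M3} is automatic on Hadamard manifolds. On the circle, Condition~\ref{con:M3} says that the conditional density stays below the uniform density, by a margin, near the antipode of the mean.

Let $\cP_1$ be the class of laws satisfying Conditions~\ref{con:D1}, \ref{con:D2} and \ref{con:M2}. On manifold response spaces, $\cP_2\subseteq\cP_1$ adds Condition~\ref{con:M3}, and $\cP_3\subseteq\cP_2$ adds Condition~\ref{con:D3}. Constants may depend on $\M$, the dimensions, $s$, $L$ and $\alpha$, and all statements are for sufficiently large $n$. Each upper bound $C\delta_n$ is attained by rejecting when the named statistic exceeds a constant multiple of $\delta_n$. Lower bounds are asserted for all sufficiently large $L$. They hold even if $X$ is known to be uniform.

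\subsection{Detection rates for responses in general metric spaces}

Let $(\Sigma,d_\Sigma)$ be a compact metric space in which infinite distances are allowed. Its Euclidean cone has squared distance $r^2+r'^2-2rr'\cos\min\{d_\Sigma(v,v'),\pi\}$ between $(r,v)$ and $(r',v')$. We call $o\in\M$ a \emph{singular point} if a ball about $o$ is isometric to a ball about the origin of $\R^k\times\operatorname{Cone}(\Sigma)$, for some $k\ge0$ and some $\Sigma$ containing points $v_0$ and $v_1\ne v_2$ with
\begin{align}\label{eq:singular}
d_\Sigma(v_0,v_1)>\pi,\quad d_\Sigma(v_0,v_2)>\pi.
\end{align}
Examples are the branch points of a tree, the spine of an open book with at least three pages, and the trees with one unresolved trichotomy in the space of \citet{BilleraEtAl2001}.

\begin{theorem}\label{thm:general}
Put $r_n:=n^{-2s/(2s+d)}$.
\begin{itemize}
\item[(i)] Under Condition~\ref{con:M1}, $\E(T_1-\Delta)^2\le C(r_n^2+\Delta/n)$ on $\cP_1$, and $T_1$ gives $\Delta_n^*(\cP_1)\le Cr_n$.
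\item[(ii)] If $\M$ is a Hadamard space with a singular point, then $\Delta_n^*(\cP_1)\ge c\,r_n\log^{-4}n$.
\end{itemize}
\end{theorem}

By part (i), $\{\delta\ge0:|T_1-\delta|\le C(r_n+\sqrt{\delta/n})\}$ is a confidence set for $\Delta$ with uniform coverage, including at $\Delta=0$. Any estimator of $\Delta$ yields a test. Hence part (ii) shows that no estimator of the importance of a factor is uniformly root-$n$ consistent in a singular space when $d>2s$.

\begin{remark}\label{rem:complex}\upshape
Singular points are the rule among polyhedral spaces. Let $\M$ be a finite Euclidean simplicial complex that is a Hadamard space. Near an interior point of a face, $\M$ is the product of a Euclidean space and the cone over the link of that face \citep[Chapter~I.7]{BridsonHaefliger1999}. So $\M$ has a singular point unless every nonempty link either consists of two points or is connected with diameter at most $\pi$. In the latter case $\M$ is pure, by induction on the dimension. A pure complex with such links has nonnegative curvature \citep[Chapter~12]{AKP2024}, and a Hadamard space of nonnegative curvature is a convex subset of a Hilbert space. Thus either $\M$ is a convex polytope, which is covered by Theorem~\ref{thm:smooth}, or Theorem~\ref{thm:general}(ii) applies.
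\end{remark}

\subsection{Detection rates for manifold responses}

\begin{theorem}\label{thm:manifold}
Let $\M$ be a compact connected Riemannian manifold without boundary.
\begin{itemize}
\item[(i)] The statistic $T_2$ gives $\Delta_n^*(\cP_2)\le C\max\{n^{-4s/(4s+d)},\,n^{-2s/(2s+b)}\}$.
\item[(ii)] If $\M$ is not simply connected, then
\begin{align*}
\Delta_n^*(\cP_2)\ge\Delta_n^*(\cP_3)\ge c\max\big\{n^{-4s/(4s+d)},\,n^{-2s/(2s+b)}\log^{-4}n\big\}.
\end{align*}
The same holds whenever two points of $\M$ are joined by exactly two minimizing geodesics and are conjugate along neither.
\end{itemize}
\end{theorem}

The second term is the squared error of estimating the reduced regression function, and it dominates exactly when $b>a$. The circle shows where it comes from. There, $\partial_y^2M(x,y)/2$ equals one minus $2\pi$ times the conditional density at the antipode of $y$. Suppose this density jumps at the antipode of a point $o$, and its value on one side depends on $u$. Then $u$ has no effect while the mean stays on one side of $o$, and has an effect as soon as the mean crosses $o$. The null hypothesis thus imposes one inequality for each $z$. At a singular point it imposes one for each pair $(u,z)$.

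\begin{theorem}\label{thm:smooth}
If $\M$ is a simply connected compact symmetric space, then
\begin{align*}
\Delta_n^*(\cP_3)\asymp n^{-4s/(4s+d)},
\end{align*}
and the rate is attained by $T_3$. If $\M$ is a compact convex subset, with nonempty interior, of a Hadamard manifold, the same holds for $\cP_1$.
\end{theorem}

In the first case the responses may be spread over the whole space, including the cut locus of the mean. Theorems~\ref{thm:manifold} and~\ref{thm:smooth} together classify the compact symmetric spaces.

\begin{corollary}\label{cor:topology}
Let $\M$ be a compact symmetric space of positive dimension and let $b>a$. Then
\begin{align*}
\lim_{n\to\infty}\frac{-\log\Delta_n^*(\cP_3)}{\log n}=\begin{cases}4s/(4s+d),&\text{if $\M$ is simply connected},\\ 2s/(2s+b),&\text{otherwise}.\end{cases}
\end{align*}
\end{corollary}

The first case includes spheres of dimension at least two, complex projective spaces and complex Grassmannians. The second includes tori, real projective spaces and rotation groups. As an illustration, take $s=2$ and test one circular factor in the design $\Sph^2\times(\Sph^1)^3$ of \citet{Im2026}. Up to logarithms, the boundary is $n^{-8/13}$ for responses on $\Sph^2$, $n^{-1/2}$ for rotations and $n^{-4/9}$ for trees. The threshold condition in that paper corresponds to $n^{-2/9}$.

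\subsection{Factor selection with a growing number of factors}

Now let $p\ge2$ depend on $n$, with all $d_\ell\le d_0$ for a fixed $d_0$. Let $\mathcal S(\delta)$ be the class of laws for which some set $A_0$ with $|\md_{A_0}|\le d_0$ has the following properties:
\begin{itemize}
\item $R(A_0)=R([p])$, and $\Delta_\ell\ge\delta$ for every $\ell\in A_0$;
\item the law of $(X_{A_0},Y)$ satisfies Conditions~\ref{con:D1}--\ref{con:D2};
\item the inequality in Condition~\ref{con:M2} holds for $B=A_0$ and $B=[p]$.
\end{itemize}
No density or smoothness is required of the other factors. Put $\delta_n:=n^{-2s/(2s+d_0)}+(\log p)/n$. Among the sets $B$ with $|\md_B|\le d_0$, let $\widehat A$ be one of smallest cardinality whose risk $\widehat R(B)$ is within $C_1\delta_n$ of the minimum over these sets.

\begin{theorem}\label{thm:selection}
The following hold with constants that do not depend on $p$.
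\begin{itemize}
\item[(i)] Under Condition~\ref{con:M1}, for suitable $C_1$ and $C$, $\P(\widehat A\ne A_0)\le\alpha$ on $\mathcal S(C\delta_n)$.
\item[(ii)] Suppose $\M$ is a Hadamard space with a singular point, some set of factors has total dimension $d_0$, and $\log p\le n$. If $\delta\le c\{n^{-2s/(2s+d_0)}\log^{-4}n+(\log p)/n\}$, then every selector fails with probability at least $1/3$ under some law in $\mathcal S(\delta)$.
\end{itemize}
\end{theorem}

\section{Discussion}\label{sec:discussion}

The pilot estimators converge at the same rate in every space considered here, yet the cost of factor-level inference depends on the cut locus and on singularities. This also indicates which method to use. Comparing prediction risks suffices for tree-valued responses. On manifolds it pays to test the score equation, and on simply connected symmetric spaces a Newton step brings a further gain when $b>a$.

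Several questions remain. We have not determined the exact logarithmic factors in the two slower rates. The lower bound in Theorem~\ref{thm:manifold} uses conditional densities with a jump in the response argument, and smoothness in that argument may allow faster rates. Our critical values depend on $s$ and $L$, and we give no data-driven calibration or numerical study. The selector $\widehat A$ searches up to $(p+1)^{d_0}$ models. Infinite-dimensional response spaces and dependent observations are not covered.

\clearpage
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}
\begin{center}{\Large\bf Supplement}\end{center}

\noindent
Positive constants $c$ and $C$ may change from line to line and are uniform over the class under consideration. Norms of functions of $x$ are those of $L^2(\omega)$ unless marked otherwise, and $f_B$ is the density of $X_B$.

\section{Auxiliary results}

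\subsection{Kernel averages and pilot estimators}

Put $\bar\mu(\mathrm dw):=\|g_w\|_s\,\mu(\mathrm dw)$. This measure has mass at most $L$ and dominates every conditional law of $Y$. Let $j=|\md_B|$ and let $\varphi$ be bounded and measurable. The function $f_B\,\E[\varphi(Y)\mid X_B=\cdot\,]$ is obtained by integrating $fg_w\varphi(w)$ over $w$ and the omitted factors. Its H\"older norm is therefore at most $C\int|\varphi|\dd\bar\mu$. Taylor's formula in normal coordinates and the bound $|K_t|\le Ct^{-j}$ give
\begin{align}
\big|\E[K_t(x_B,X_B)\varphi(Y)]-f_B(x_B)\E[\varphi(Y)\mid X_B=x_B]\big|&\le Ct^s\int|\varphi|\dd\bar\mu,\label{eq:bias}\\
\E|K_t(x_B,X_B)\varphi(Y)|^k&\le C_kt^{-j(k-1)}\int|\varphi|^k\dd\bar\mu.\label{eq:moment}
\end{align}

\begin{lemma}\label{lem:pilot}
Suppose Conditions~\ref{con:D1}, \ref{con:D2} and \ref{con:M1} hold, together with the inequality in Condition~\ref{con:M2} for $B$. For every $k\ge1$, uniformly in $x_B$,
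\begin{align*}
\E\big[\cE_B(x_B,\widehat m_B(x_B))^k\big]+\E\big[d_\M^{2k}(\widehat m_B(x_B),m_B(x_B))\big]\le C_kh_B^{2sk}.
\end{align*}
\end{lemma}

\begin{proof}
Fix $x_B$, and write $m=m_B(x_B)$ and $\sigma=h_B^s=(nh_B^j)^{-1/2}$. Let $\mathbb G(y)$ be the centered average over $I_1$ of $K_{h_B}(x_B,X_B)\{d_\M^2(Y,y)-d_\M^2(Y,m)\}$. The squared distance is Lipschitz on $\M$ and $nh_B^j\ge1$. Hence \eqref{eq:moment} and Rosenthal's inequality give $\|\mathbb G(y)-\mathbb G(y')\|_{L^k(\P)}\le C_k\sigma d_\M(y,y')$ for $k\ge2$.

Let $S(\delta):=\sup_{d_\M(y,m)\le\delta}|\mathbb G(y)|$. By Condition~\ref{con:M1}, this ball has nets of mesh $C2^{-i}\delta$ with at most $N_0^i$ points. Chaining along these nets from $\mathbb G(m)=0$ gives, once $N_0^{1/k}<2$,
\begin{align*}
\|S(\delta)\|_{L^k(\P)}\le C_k\sigma\delta\sum_{i\ge0}N_0^{i/k}2^{-i}\le C_k'\sigma\delta.
\end{align*}
Thus $W:=\sum_{i\ge0}2^{-3i/2}\sigma^{-2}S(2^i\sigma)$ has uniformly bounded moments of every order.

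Put $t=d_\M(\widehat m_B(x_B),m)/\sigma$. Empirical optimality, \eqref{eq:bias} and Condition~\ref{con:M2} yield
\begin{align*}
L^{-2}\sigma^2t^2\le f_B(x_B)\cE_B(x_B,\widehat m_B(x_B))\le\sigma^2\{W(1+2t)^{3/2}+Ct\}.
\end{align*}
It follows that $t\le C(1+W)^2$ and $\cE_B(x_B,\widehat m_B(x_B))\le C\sigma^2(1+W)^4$.
\end{proof}

Write $\widehat\cE_B:=\int\cE_B(x_B,\widehat m_B(x_B))f_B(x_B)\dd\omega$ for the excess prediction risk of $\widehat m_B$. By Lemma~\ref{lem:pilot} and Jensen's inequality, $\E[\widehat\cE_B^2]\le Ch_B^{4s}$. Also,
\begin{align}\label{eq:excess}
\int\cE(x,\widehat m_A(z))f(x)\dd\omega=\Delta+\widehat\cE_A.
\end{align}
By Condition~\ref{con:M2}, $\Delta=0$ implies $m(u,z)=m_A(z)$ almost everywhere.

\subsection{Quadratic statistics and critical values}

\begin{lemma}\label{lem:quadratic}
Let $\cF$ be generated by $I_1$ and $I_2$, and suppose $|\Psi_x(w)|\le C$ in \eqref{eq:score}. Let $\varphi\in L^2(\omega;\R^D)$ be $\cF$-measurable and let $Q'$ be an orthogonal projection. Put $\xi:=Q'(\varphi+\E[\widehat\Psi_3\mid\cF])$. Then $T:=\langle Q'(\varphi+\widehat\Psi_3),Q'(\varphi+\widehat\Psi_4)\rangle$ satisfies
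\begin{align*}
\E[T\mid\cF]=\|\xi\|^2,\quad\Var(T\mid\cF)\le C(h^{4s}+h^{2s}\|\xi\|^2).
\end{align*}
\end{lemma}

\begin{proof}
Let $V$ be the conditional covariance operator of $Q'\widehat\Psi_3$. By \eqref{eq:moment}, $\tr V\le C/(nh^d)$. The integrals of $|K_h|$ in either argument are bounded, so Schur's test gives
\begin{align*}
\Var(\langle\widehat\Psi_3,v\rangle\mid\cF)\le\frac Cn\int\Big(\int|K_h(x,x')||v(x)|\dd\omega(x)\Big)^2\dd\omega(x')\le\frac{C'}n\|v\|^2.
\end{align*}
Hence $\|V\|_{\rm op}\le C/n$. The two factors of $T$ are conditionally independent and identically distributed, so $\Var(T\mid\cF)=\tr V^2+2\langle V\xi,\xi\rangle$. Finally, $n^{-2}h^{-d}=h^{4s}$ and $n^{-1}\le h^{2s}$.
\end{proof}

\begin{lemma}\label{lem:decision}
Suppose that, throughout $\cP$, there are nonnegative $\cF$-measurable variables $\overline T$ and $W$ with
\begin{align*}
\E[(T-\overline T)^2\mid\cF]\le C(\delta^2+\delta\overline T),\quad \E W\le C\delta,\quad \overline T\ge c\Delta-W,
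\end{align*}
and with $\overline T\le W$ when $\Delta=0$. Then rejecting when $T$ exceeds a suitable multiple of $\delta$ gives $\Delta_n^*(\cP)\le C'\delta$.
\end{lemma}

\begin{proof}
By the inequalities of Markov and Chebyshev, with probability at least $1-\alpha$ we have $W\le C_1\delta$ and $|T-\overline T|\le\overline T/2+C_1\delta$. On this event $T\le3C_1\delta$ if $\Delta=0$, and $T\ge c\Delta/2-2C_1\delta$ in general.
\end{proof}

\section{Upper bound for responses in general metric spaces}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
Given $I_1$, the mean of $T_1$ is $\Delta+\widehat\cE_A-\widehat\cE_{[p]}$. By Condition~\ref{con:M2} and \eqref{eq:excess}, its conditional variance is at most
\begin{align*}
\frac Cn\int d_\M^2(\widehat m_A(z),\widehat m(x))f(x)\dd\omega\le\frac{C'}n\big(\Delta+\widehat\cE_A+\widehat\cE_{[p]}\big).
\end{align*}
Since $h_A^{2s}\le h_{[p]}^{2s}=r_n$ and $1/n\le r_n$, the mean squared error bound follows. Apply Lemma~\ref{lem:decision} with trivial $\cF$, $\overline T=\Delta$ and $W=0$.
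\end{proof}

\section{Upper bounds for manifold responses}

\subsection{The score test}

Write $G(x,y):=\E[\psi(Y,y)\mid X=x]$.

\begin{lemma}\label{lem:score}
On a manifold response space, under Conditions~\ref{con:M2}--\ref{con:M3},
\begin{align}\label{eq:score_upper}
c|G(x,y)|^2\le\cE(x,y)\le Cd_\M^2(y,m(x)),\quad y\in\M.
\end{align}
If $d_\M(y,m(x))<1/L$, then $G(x,y)=-\nabla_yM(x,y)/2$ and $|G(x,y)|\ge c\,d_\M(y,m(x))$.
\end{lemma}

\begin{proof}
Curvature is bounded below on compact sets, so the squared distance is semiconcave. For bounded $|v|$,
\begin{align*}
d_\M^2(w,\exp_yv)\le d_\M^2(w,y)-2\langle\psi(w,y),v\rangle+C|v|^2.
\end{align*}
Taking conditional expectations gives
\begin{align}\label{eq:semiconcave}
M(x,\exp_yv)\le M(x,y)-2\langle G(x,y),v\rangle+C|v|^2.
\end{align}
On a Hadamard manifold, $m(x)$ is also the minimizer over the ambient space, because $\M$ is convex. The choice $v=G(x,y)/C$ therefore proves the first inequality in \eqref{eq:score_upper}, and shows that $G(x,m(x))=0$. The second inequality is \eqref{eq:semiconcave} at $y=m(x)$.

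Inside the ball of Condition~\ref{con:M3}, convexity and \eqref{eq:semiconcave} for $\pm v$ force the directional derivative to equal $-2\langle G(x,y),v\rangle$. Convexity along the geodesic from $y$ to $m(x)$ then gives $\cE(x,y)\le2|G(x,y)|d_\M(y,m(x))$. Condition~\ref{con:M2} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}(i)]
Put $\delta=h^{2s}+h_A^{2s}$, and let $V$ be the last term of $T_2$. Apply Lemma~\ref{lem:quadratic} with $\varphi=0$ and $Q'$ the identity. The conditional mean of $T_2$ is $\overline T=\|\xi\|^2+V$, where, by \eqref{eq:bias},
\begin{align*}
\xi(x)=f(x)G(x,\widehat m_A(z))+O(h^s).
\end{align*}
Let $V':=\omega\{x:d_\M(\widehat m(x),m(x))>1/(4L)\}$. Lemma~\ref{lem:pilot} with large $k$ gives $\E V'\le Ch^{2s}$.

If $\Delta=0$, then \eqref{eq:score_upper} and \eqref{eq:excess} give $\|\xi\|^2\le C(\widehat\cE_A+h^{2s})$. Markov's inequality and Condition~\ref{con:M2} give $V\le V'+C\widehat\cE_A$.

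For any $\Delta$, we have $d_\M(\widehat m_A(z),m(x))<1/L$ outside a set of measure $V+V'$. Hence \eqref{eq:excess} and Lemma~\ref{lem:score} give
\begin{align*}
\Delta\le C\int d_\M^2(\widehat m_A(z),m(x))\dd\omega\le C'(\|\xi\|^2+h^{2s}+V+V').
\end{align*}
Lemma~\ref{lem:decision} applies with $W=C(\widehat\cE_A+h^{2s}+V')$.
\end{proof}

\subsection{Regularity of the score across the cut locus}

Let $\dot\psi(w,y):T_y\to\R^D$ be the differential of $\psi(w,\cdot)$, defined when $y$ is not a cut point of $w$.

\begin{lemma}\label{lem:symmetric}
In either setting of Theorem~\ref{thm:smooth}, fix $\theta\in(0,1)$. Uniformly in $y\in\M$ and $|v|\le1$,
\begin{align*}
\int|\psi(w,\exp_yv)-\psi(w,y)-\dot\psi(w,y)v|\,\bar\mu(\mathrm dw)&\le C|v|^{1+\theta},\\
\int|\psi(w,\exp_yv)-\psi(w,y)|^2\,\bar\mu(\mathrm dw)&\le C|v|^{1+\theta}.
\end{align*}
\end{lemma}

\begin{proof}
On a Hadamard manifold $\psi$ is smooth, and the claims are immediate. Let $\M$ be a simply connected compact symmetric space. By Condition~\ref{con:D3}, $\bar\mu\le C\vol$.

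For $\zeta\in T_w$, let $\lambda_1,\ldots,\lambda_q\ge0$ be the square roots of the eigenvalues of the Jacobi operator of $\zeta$. The curvature tensor is parallel, so the Jacobian of $\exp_w$ at $\zeta$ is $\prod_j(\sin\lambda_j)/\lambda_j$. Before the cut locus, the Hessian of $F:=d_\M^2(w,\cdot)$ at $y=\exp_w\zeta$ has eigenvalues $2\lambda_j\cot\lambda_j$. In a simply connected symmetric space the cut locus is the first conjugate locus \citep{Crittenden1962}. Thus $\zeta$ precedes the cut locus exactly when $\max_j\lambda_j<\pi$.

Define $\rho(w,y):=\pi-\max_j\lambda_j$ off the cut locus and $\rho:=0$ on it. This function is continuous and symmetric in $(w,y)$, and $|\nabla^2F|\le C/\rho$. The function $\max_j\lambda_j$ is homogeneous in $\zeta$ and positive for $\zeta\ne0$. So the shell $\{\pi-r\le\max_j\lambda_j<\pi\}$ has Lebesgue measure at most $Cr$, and the Jacobian is at most $Cr$ on it. Therefore
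\begin{align}\label{eq:tube}
\vol\{w:\rho(w,y)\le r\}\le Cr^2.
\end{align}

Off the cut locus, the functions $\rho(w,\cdot)$ and $\tr\nabla^2F=2\sum_j\lambda_j\cot\lambda_j$ are locally Lipschitz and invariant under the isotropy group of $w$. At almost every $y$, the normal space to the isotropy orbit is tangent to the maximal flat through $w$ and $y$. Along this flat, the nonzero $\lambda_j$ are absolute values of the restricted roots, which are linear forms \citep[Chapter~VII]{Helgason1978}. The gradients of the two functions are normal to the orbits, so they can be computed along the flat. Hence $\rho(w,\cdot)$ is Lipschitz on $\M$, and $|\nabla\tr\nabla^2F|\le C/\rho^2$.

Fix $y$ with $\rho=\rho(w,y)>0$, and consider the ball of radius $r=c\rho$ about $y$. For small $c$, $\rho(w,\cdot)\ge\rho/2$ on this ball. In normal coordinates, let $F_0$ be $F$ minus its first-order Taylor polynomial at $y$. Then $|F_0|\le Cr$ on the ball, and the Laplacian of $F_0$ is bounded by $C/r$ with Lipschitz constant $C/r^2$. The interior Schauder estimate \citep[Theorem~6.2]{GilbargTrudinger2001} bounds the $\theta$-H\"older constant of the second derivatives of $F_0$ by $Cr^{-1-\theta}$ on the ball of radius $r/2$.

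Since $\psi(w,\cdot)=-\nabla F/2$, the two integrands are at most $C|v|^{1+\theta}\rho^{-1-\theta}$ and $C|v|^2\rho^{-2}$ when $\rho>C_1|v|$. By \eqref{eq:tube}, their integrals over this region are at most $C|v|^{1+\theta}$ and $C|v|^2\log(e/|v|)$. When $\rho\le C_1|v|$, both integrands are at most $C(1+|v|/\rho)$. By \eqref{eq:tube} again, this region contributes at most $C|v|^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:smooth}]
Take $\theta=d/(4s+d)$, so that $\epsilon^{1+\theta}=h^s$. Fix $x$ and write $y=\widehat m(x)$ and $v=\psi(m(x),y)$. Define a linear map on $T_y$ by
\begin{align*}
\Lambda:=-f(x)\,\Pi_y\,\E[\dot\psi(Y,y')\mid X=x]\big|_{y'=y}.
\end{align*}
By \eqref{eq:bias}, \eqref{eq:moment} and Lemma~\ref{lem:symmetric},
\begin{align}\label{eq:hessian}
\E\big[\|\widehat\Lambda(x)-\Lambda\|^2\mid I_1\big]\le C(\epsilon^2\epsilon^{\theta-1}+\epsilon^{2\theta})\le C'\epsilon^{2\theta}.
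\end{align}
The first term bounds the variance and the squared smoothing bias. The second bounds the squared error of the difference quotient.

Suppose $|v|<1/L$. By Lemmas~\ref{lem:score} and \ref{lem:symmetric}, $\Lambda$ is $f(x)/2$ times the Hessian of $M(x,\cdot)$ at $y$, so its eigenvalues are at least $1/(2L^2)$. The definition of $\widehat\Gamma$ then gives $\|\widehat\Gamma(x)\Lambda-\mathrm{Id}\|\le C\|\widehat\Lambda(x)-\Lambda\|$, whether or not $\widehat\Gamma(x)=0$. Since $G(x,\exp_yv)=0$, Lemma~\ref{lem:symmetric} gives $f(x)G(x,y)=\Lambda v+O(|v|^{1+\theta})$. Also, $m(x)=y+v+O(|v|^2)$ in $\R^D$. Using \eqref{eq:bias}, we find that $e(x):=\widehat m(x)+\E[\widehat\Psi_3(x)\mid\cF]-m(x)$ satisfies
\begin{align*}
|e(x)|\le C\big(\|\widehat\Lambda(x)-\Lambda\||v|+|v|^{1+\theta}+h^s\big).
\end{align*}
This bound also holds when $|v|\ge1/L$, because $e$ is bounded. By \eqref{eq:hessian} and Lemma~\ref{lem:pilot}, $\E\|e\|^2\le C(\epsilon^{2+2\theta}+h^{2s})\le C'h^{2s}$.

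By Lemma~\ref{lem:quadratic}, the conditional mean of $T_3$ is $\overline T=\|Qm+Qe\|^2$. If $\Delta=0$, then $Qm=0$. For every $u'$, the function $m(u',\cdot)$ is a predictor based on $Z$ alone. Averaging over $u'$ and using \eqref{eq:score_upper} gives
\begin{align*}
\Delta\le C\iiint d_\M^2(m(u,z),m(u',z))\dd\omega(u)\dd\omega(u')\dd\omega(z)\le C'\|Qm\|^2,
\end{align*}
since $d_\M$ is equivalent to the Euclidean distance on $\M$. Lemma~\ref{lem:decision} applies with $\delta=h^{2s}$ and $W=\|e\|^2$.
\end{proof}

\section{Lower bounds}

Throughout this section $X$ is uniform. Condition~\ref{con:M2} and the triangle inequality give
\begin{align}\label{eq:gap_lower}
\Delta\ge\frac1{4L}\iiint d_\M^2(m(u,z),m(u',z))\dd\omega(u)\dd\omega(u')\dd\omega(z).
\end{align}
To prove $\Delta_n^*\ge\delta$, it suffices to find two priors on the class. The first must be supported on $\{\Delta=0\}$, and the second must give probability tending to one to $\{\Delta\ge\delta\}$. The resulting laws of the sample must have total variation distance bounded by a constant less than $1-2\alpha$.

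\subsection{One-sided hypotheses}

Fix a nonempty $B\subseteq[p]$ with $j=|\md_B|$, and a nonempty open set $\mathcal O\subseteq\Sph^{\md_B}$. For small $r$, choose $J\asymp r^{-j}$ disjoint balls of radius $r$ in $\mathcal O$. Let $\varphi_1,\ldots,\varphi_J$ be copies, rescaled by $r$, of a fixed smooth radial bump with values in $[0,1]$, supported inside these balls. For $\tau\in[-1,1]^J$, put
\begin{align}\label{eq:bumps}
t_\tau:=r^s\sum_{i=1}^J\tau_i\varphi_i,\quad\text{so that}\quad\|t_\tau\|_s\le C.
\end{align}

\begin{lemma}\label{lem:matching}
For $|t|\le t_0$, let $P_{t,x}$ be a law on $\M$ with density $1+\ell(t,x,w)$ with respect to $P_{0,x}$. Suppose $\ell$ is infinitely differentiable in $t$, with each derivative uniformly bounded. Take $r=n^{-1/(2s+j)}$, and let $Y$ have law $P_{t_\tau(x_B),x}$ given $X=x$. There are priors on $[-1,0]^J$ and $[-1,1]^J$ whose laws of the sample have total variation distance $o(1)$. Under the second prior, with probability tending to one,
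\begin{align*}
\int(t_\tau)_+^2\dd\omega\ge c\,n^{-2s/(2s+j)}\log^{-4}n.
\end{align*}
\end{lemma}

\begin{proof}
Fix $k_0$ with $nr^{s(k_0+1)}\to0$, and replace $\ell$ by its Taylor polynomial of degree $k_0$ in $t$. Each coefficient has $P_{0,x}$-mean zero, so we still have probability densities. The law of the sample changes by $o(1)$ in total variation, uniformly in $\tau$.

Put $k_1=\lceil\log n\rceil$, $k=k_0k_1$ and $\tau_*=k^{-2}$. Let $l_0,\ldots,l_k$ be the values at $\tau_*$ of the Lagrange basis polynomials for the nodes $\nu_i=\{\cos(i\pi/k)-1\}/2\in[-1,0]$. Then $\sum_il_i=1$, and $l_i$ has sign $(-1)^i$. Interpolating the $k$th Chebyshev polynomial gives
\begin{align*}
\sum_i|l_i|=\cosh\{k\operatorname{arcosh}(1+2\tau_*)\}\le\cosh2.
\end{align*}
The measures $\sum_i(l_i)_+\delta_{\nu_i}$ and $\delta_{\tau_*}+\sum_i(l_i)_-\delta_{\nu_i}$ have the same moments up to order $k$, and their common mass is less than $3$. Normalize them and draw the coordinates of $\tau$ independently from one or the other. Under the second prior each coordinate equals $\tau_*$ with probability at least $1/3$, which proves the last assertion.

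Condition on the ball, if any, that contains each $X_B^{(i)}$. These labels have the same law under both priors, and different balls are conditionally independent. For a ball with $n'$ observations, the likelihood ratio with respect to $\tau=0$ is $\sum_S\prod_{i\in S}\ell_i$, where $S$ ranges over the subsets of these observations and $\ell_i$ is the value of $\ell$ at the $i$th one. The term for $S$ is a polynomial of degree at most $k_0|S|$ in the relevant coordinate of $\tau$. Its two prior means therefore agree when $|S|\le k_1$. Terms for different $S$ are orthogonal, and $|\ell_i|\le Cr^s$. Since $\E\binom{n'}i\le(Cnr^j)^i/i!$ and $nr^{j+2s}=1$, the expected squared $L^2$ distance between the two mixture likelihoods is at most
\begin{align*}
4\sum_{i>k_1}\frac{(Cnr^j)^i}{i!}(Cr^s)^{2i}\le4\sum_{i>k_1}\frac{C'^i}{i!}.
\end{align*}
This is smaller than every negative power of $n$. Summing the square roots over the $J\le Cn$ balls completes the proof.
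\end{proof}

\subsection{Singular points}

\begin{lemma}\label{lem:sticky}
Let $\M$ be a Hadamard space with a singular point $o$. There are points $y_0,y_1,y_2$ and $t_0>0$ such that the Fr\'echet mean of
\begin{align*}
P_t:=\frac{1+t}2\delta_{y_0}+\frac{1-t}4(\delta_{y_1}+\delta_{y_2})
\end{align*}
equals $o$ for $-t_0\le t\le0$, and is at distance at least $ct$ from $o$ for $0<t\le t_0$.
\end{lemma}

\begin{proof}
Let $y_i$ be the point $(r_0,v_i)$ of the cone, with zero Euclidean coordinate, where $r_0$ is small. The mean lies in the closed ball of radius $r_0$ about $o$, because this ball is convex \citep[Proposition~6.1]{Sturm2003}. Its Euclidean coordinate is zero. Write $\angle=\min\{d_\Sigma,\pi\}$, $\beta_0(v)=\cos\angle(v,v_0)$ and $\beta_1(v)=\{\cos\angle(v,v_1)+\cos\angle(v,v_2)\}/2$. The objective at $(r,v)$ is
\begin{align*}
r_0^2+r^2-2rr_0H_t(v),\quad H_t:=\frac{\beta_0+\beta_1}2+t\,\frac{\beta_0-\beta_1}2.
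\end{align*}
The mean is thus at distance $r_0(\max_vH_t(v))_+$ from $o$. Since $H_t(v_0)=t$, the claim for $t>0$ follows.

By \eqref{eq:singular}, $\angle(v,v_0)+\angle(v,v_i)\ge\pi$ for $i=1,2$, so $H_0\le0$. If $\beta_0(v)\ge0$, then $\beta_1(v)\le-\beta_0(v)$, and hence $H_t(v)\le0$ for all $t\le0$.

Suppose instead that $\beta_0(v)\le0$ and $H_0(v)=0$. Then $d_\Sigma(v,v_i)=\pi-\angle(v,v_0)$ for $i=1,2$. If $d_\Sigma(v,v_0)\le\pi$, this contradicts \eqref{eq:singular}. Otherwise it gives $v=v_1=v_2$, which is also impossible. So $H_0$ is negative on the compact set $\{\beta_0\le0\}$, and $H_t$ is negative there for small $|t|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
Apply Lemma~\ref{lem:matching} with $B=[p]$ and $P_{t,x}=P_t$. Take $\mathcal O=\mathcal U_0\times\Sph^{\md_A}$, where $\mathcal U_0$ is a product of open hemispheres. Condition~\ref{con:D2} holds with $\mu=P_0$ and $g_w=1\pm t_\tau$, and Condition~\ref{con:M2} is automatic. Under the first prior $m\equiv o$, so $\Delta=0$. Under the second, $m(u',z)=o$ for $u'\notin\mathcal U_0$. Hence \eqref{eq:gap_lower} and Lemma~\ref{lem:sticky} give $\Delta\ge c\int(t_\tau)_+^2\dd\omega$.
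\end{proof}

\subsection{A local family on manifolds}\label{sec:family}

Let $o$ be an interior point of a manifold response space. Let $q_1$ be a bounded probability density whose Fr\'echet function has a Lipschitz gradient near $o$. Choose $r_1$ so that the ball $\mathcal B$ of radius $r_1$ about $o$ is convex and lies in that neighborhood. We also require that $d_\M^2$ is smooth on $\mathcal B\times\mathcal B$, with Hessian at least one in each argument. Let $q_0$ be the density of $\exp_oV$, where $V$ is uniform on the ball of radius $r_1/8$ in $T_o$. For $\eta\in[0,\eta_0]$ and $\beta\in T_o$ with $|\beta|\le\eta_0$, define
\begin{align}\label{eq:family}
q_{\eta,\beta}(w):=(1-\eta)q_0(w)+\eta q_1(w)+\langle\psi(w,o),\beta\rangle q_0(w).
\end{align}
For small $\eta_0$, this is a bounded probability density with $q_{\eta,\beta}\ge q_0/2$.

The Fr\'echet function of $q_0$ is at most $r_1^2/64$ at $o$, and at least $9r_1^2/64$ at distances $r_1/2$ or more from $o$. Passing to $q_{\eta,\beta}$ changes it by $O(\eta_0)$ uniformly. On $\mathcal B$, the change has a gradient with Lipschitz constant $O(\eta_0)$. For small $\eta_0$, the perturbed function is therefore strongly convex on $\mathcal B$, has its minimizer within $r_1/2$ of $o$, and grows quadratically on all of $\M$. The family \eqref{eq:family} is closed under mixtures. Hence Conditions~\ref{con:M2}--\ref{con:M3} hold, for large $L$, whenever all conditional laws of $Y$ given $X$ belong to it. Condition~\ref{con:D3} holds if, in addition, $\eta$ and $\beta$ have bounded H\"older norms in $x$.

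\begin{lemma}\label{lem:ingster}
On every manifold response space of positive dimension, $\Delta_n^*(\cP_3)\ge cn^{-4s/(4s+d)}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:bumps} with $B=[p]$, $\mathcal O=\mathcal U_0\times\Sph^{\md_A}$, $r=h$ and independent uniform signs $\tau_i$. Give $Y$ the conditional density \eqref{eq:family} with $\eta=0$ and $\beta=c_0t_\tau(x)e$, where $e\in T_o$ is a unit vector. Then $G(x,o)$ is a fixed nonzero multiple of $c_0t_\tau(x)e$. So $m(x)=o$ where $t_\tau(x)=0$, and $d_\M(m(x),o)\ge cc_0|t_\tau(x)|$ by \eqref{eq:score_upper}. By \eqref{eq:gap_lower}, $\Delta\ge cc_0^2h^{2s}$.

Compare the mixture with the null law $\beta=0$. For an independent copy $\tau'$ of $\tau$, the chi-squared divergence satisfies
\begin{align*}
1+\chi^2=\E\big(1+c_1c_0^2\langle t_\tau,t_{\tau'}\rangle\big)^n\le\exp\big(Cc_0^4n^2h^{4s+d}\big)=\exp(Cc_0^4),
\end{align*}
where $c_1=\E\langle V,e\rangle^2$. Choose $c_0$ small.
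\end{proof}

Since $\cP_3\subseteq\cP_1$, this also completes the proof of Theorem~\ref{thm:smooth}.

\subsection{Cut loci of codimension one}

\begin{lemma}\label{lem:systole}
A compact connected Riemannian manifold that is not simply connected contains two points that are joined by exactly two minimizing geodesics and are conjugate along neither.
\end{lemma}

\begin{proof}
Take a shortest noncontractible loop, of length $2l$. It is a smooth closed geodesic. Let $o$ and $w_0$ be opposite points on it. Any path of length at most $l$ from $o$ to $w_0$ forms a noncontractible loop with one of the two arcs. That loop is again shortest, hence a smooth closed geodesic, so the path is the other arc. The two arcs are therefore the only minimizing geodesics.

In either direction, the lift of the whole loop from $o$ to the universal cover is minimizing, since otherwise a shorter noncontractible loop would exist. Its midpoint is therefore not conjugate to its starting point.
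\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}(ii)]
By Lemma~\ref{lem:ingster}, only the second term needs proof. Let $(o,w_0)$ be a pair as in Lemma~\ref{lem:systole}. Minimizing geodesics between nearby pairs are close to one of the two given geodesics, and the exponential map is locally invertible there. Hence, near $(w_0,o)$,
\begin{align*}
d_\M^2(w,y)=\min\{F_1(w,y),F_2(w,y)\}
\end{align*}
with smooth $F_1$ and $F_2$. The two geodesics have different initial and terminal velocities, so $F:=F_1-F_2$ has nonzero gradient in each argument.

Let $\gamma$ be the unit-speed geodesic from $o$ in the direction $\nabla_yF(w_0,o)$. On a small ball $\mathcal W$ about $w_0$ and for small $|t|$, we have $\partial_tF(w,\gamma(t))\ge c$. The implicit function theorem gives a smooth function $\vartheta$ on $\mathcal W$, with $\vartheta(w_0)=0$ and $\nabla\vartheta\ne0$, such that $F(w,\gamma(t))$ has the sign of $t-\vartheta(w)$.

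Let $q_1$ be the uniform density on $\mathcal W\cap\{\vartheta>0\}$. Near $o$, its Fr\'echet function has gradient
\begin{align*}
\int\big(\nabla_yF_1-\mathbf 1\{F>0\}\nabla_yF\big)q_1\dd\mu.
\end{align*}
This gradient is Lipschitz in $y$, because $\nabla_wF\ne0$ implies $\mu\{w\in\mathcal W:|F(w,y)|\le\delta\}\le C\delta$. So Section~\ref{sec:family} applies. Along $\gamma$,
\begin{align*}
\int\psi(w,\gamma(t))q_1\dd\mu=S(t)+S_+(t),
\end{align*}
where
\begin{align*}
S(t):=-\frac12\int\nabla_yF_1(w,\gamma(t))q_1\dd\mu,\quad S_+(t):=\frac12\int_{0<\vartheta<t}\nabla_yF(w,\gamma(t))q_1\dd\mu.
\end{align*}
The function $S$ is smooth. We have $S_+(t)=0$ for $t\le0$, and $\langle S_+(t),\gamma'(t)\rangle\ge ct$ for small $t>0$.

Define $\beta(t,\eta)\in T_o$ as the solution of the linear equation
\begin{align*}
\int\psi(w,\gamma(t))\{1-\eta+\langle\psi(w,o),\beta\rangle\}q_0(w)\dd\mu+\eta S(t)=0.
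\end{align*}
At $t=0$ the coefficient of $\beta$ is a positive multiple of the identity, and $\int\psi(w,o)q_0\dd\mu=0$. So $\beta(t,\eta)$ is smooth and of order $|t|+\eta$. Fix $t_0,\eta_1>0$ so small that $\eta_1\le\eta_0$ and $|\beta(t,\eta)|\le\eta_0$ for $|t|\le t_0$ and $\eta\le\eta_1$.

Under the density $q_{\eta,\beta(t,\eta)}$, the mean of $\psi(Y,\gamma(t))$ is $\eta S_+(t)$. If $t\le0$ or $\eta=0$, then $\gamma(t)$ is a critical point in $\mathcal B$, and so it is the Fr\'echet mean. If $t>0$ and $\eta=\eta_1$, then \eqref{eq:score_upper} puts the Fr\'echet mean at distance at least $ct$ from $\gamma(t)$.

Choose a smooth function $\eta(u)$ with values in $[0,\eta_1]$ that equals $0$ on one nonempty open set and $\eta_1$ on another. Let $P_{t,(u,z)}$ have density $q_{\eta(u),\beta(t,\eta(u))}$. Since $q_{\eta,\beta}\ge q_0/2$, this family satisfies the hypotheses of Lemma~\ref{lem:matching}. Apply that lemma with $B=A$. All resulting laws belong to $\cP_3$ for large $L$. Under the first prior, $m(u,z)=\gamma(t_\tau(z))$, so $\Delta=0$. Under the second, \eqref{eq:gap_lower} gives $\Delta\ge c\int(t_\tau)_+^2\dd\omega$. With probability tending to one, this is at least $c'n^{-2s/(2s+b)}\log^{-4}n$.
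\end{proof}

\section{Factor selection}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
(i) Let $D_B\ge0$ be the prediction risk of $\widehat m_B$ minus $R([p])$, and let $\widehat R_*$ be the average loss of $m$ on $I_2$. Given $I_1$, the difference $\widehat R(B)-\widehat R_*$ is an average of bounded variables with mean $D_B$. By Condition~\ref{con:M2} for $[p]$, their variance is at most $CD_B$. There are at most $(p+1)^{d_0}$ candidates. Bernstein's inequality gives, with probability at least $1-\alpha/2$,
\begin{align*}
|\widehat R(B)-\widehat R_*-D_B|\le D_B/2+C(\log p)/n\quad\text{for all candidates }B.
\end{align*}
Lemma~\ref{lem:pilot}, applied to $(X_{A_0},Y)$, gives $D_{A_0}\le C\delta_n$ with probability at least $1-\alpha/2$. On both events, $A_0$ meets the risk requirement when $C_1$ is large.

A candidate $B$ that omits some $\ell\in A_0$ has $D_B\ge\Delta_\ell$. It fails the requirement if $\Delta_\ell$ is a sufficiently large multiple of $\delta_n$. Hence $\widehat A\supseteq A_0$ and $|\widehat A|\le|A_0|$, so $\widehat A=A_0$.

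(ii) Let $X$ be uniform and use the laws $P_t$ of Lemma~\ref{lem:sticky}. It suffices to treat the two terms separately.

For the first term, apply Lemma~\ref{lem:matching} to a set $B$ of total dimension $d_0$, with $\mathcal O$ a product of open hemispheres. The first prior has $A_0=\varnothing$. Under the second prior, with probability tending to one, $A_0=B$ and \eqref{eq:gap_lower} gives $\Delta_\ell\ge cn^{-2s/(2s+d_0)}\log^{-4}n$ for every $\ell\in B$.

For the second term, we may assume that $p$ exceeds any given constant, since otherwise the first term dominates. Choose $\ell$ uniformly from $[p]$. Given $X=x$, let $Y$ have law $P_t$ with $t=\varepsilon x_{\ell1}$, where $x_{\ell1}$ is the first coordinate of $x_\ell$ and $\varepsilon^2=\min\{t_0^2,(\log p)/(2n)\}$. Then $A_0=\{\ell\}$, and \eqref{eq:gap_lower} gives $\Delta_\ell\ge c\varepsilon^2\ge c'(\log p)/n$. The centered likelihood ratios for different $\ell$ are orthogonal under $P_0$. So the chi-squared divergence of the mixture from the law with $t\equiv0$, which has $A_0=\varnothing$, is at most $p^{-1}e^{n\varepsilon^2}\le p^{-1/2}$.

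In both cases the two sample laws are close in total variation and have different active sets. Every selector therefore fails with probability at least $1/3$ under some law in the class.
\end{proof}

\end{document}
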